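# Symplectic and quadratic modules of arbitrary groups in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any group $G$ and any field $k$ of characteristic two we reduce the classification of symmetric, symplectic and quadratic $kG$-modules to linear algebra in the category of $kG$-modules and to quadratic forms over division algebras. Over an algebraically closed field we obtain normal forms for all isometry classes. As an application we determine the component group of the unitary group of $kG$ for every finite group $G$, and the order of this unitary group for every finite $2$-group and finite field.

## 1 Introduction

Let $G$ be a group and $k$ a field. Two homomorphisms from $G$ into a symplectic or orthogonal group over $k$ are conjugate precisely when the corresponding $kG$-modules with invariant form are isometric. Outside characteristic two, Quebbemann, Scharlau and Schulte [QSS] and Sergeichuk [Sg] reduced this problem to the classification of modules and of hermitian forms over division algebras.

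In characteristic two the reduction of [QSS] applies only to *even* forms. These are the forms $c(x,y)+c(y,x)$ and $c(x,x)$, where $c$ is an invariant bilinear form. Other forms have been studied for particular groups. Cyclic groups are treated in [Wa] and [He]. For the Klein four-group, Pforte and Murray [PM] determined the indecomposable symplectic modules over a perfect field, together with their quadratic forms. Their work displays two obstacles to a general theory. The forms on an indecomposable module can depend on arbitrarily many parameters. Moreover the Krull–Schmidt theorem fails for orthogonal sums, so a list of indecomposables does not classify. The same difficulties appear for tuples of forms in [GIQS].

In this paper we prove a reduction theorem in characteristic two for all groups, all fields and all non-degenerate invariant forms. Chapter two sets up the notation, chapter three contains the classification, and chapter four applies it to projective modules. Two lemmas on even forms are proved in the appendix. We now summarize the results.

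Fix one kind of form: symmetric, alternating or quadratic. Let $L(X)$ be the group of invariant forms of this kind on a module $X$, modulo the even ones. Then $L$ is an additive functor. The pull-backs of a form $q$ make up a subfunctor $N$ of $L$, which we call the *norm* of $q$. Norms correspond to pairs $(X,\theta)$, where $\theta\in L(X)$ vanishes on no non-zero summand of $X$. So to find them is the linear problem of finding the orbits of $\operatorname{Aut}(X)$ on $L(X)$.

Every module with a non-degenerate form is the orthogonal sum of a hyperbolic module and a *reduced* one, and both are unique up to isometry. The reduced modules of norm $N$ are in bijection with the elements of an abelian group $W(N)$ (Theorem 3.2). We compute this group by an exact sequence
$$W(0)\longrightarrow W(N)\longrightarrow \Psi/R\longrightarrow 0,$$
and we determine the kernel on the left (Theorem 3.6). Here $R\subseteq\Psi$ are explicit additive groups of forms on $X^*$, and the map to $\Psi/R$ is essentially inversion of the Gram matrix. The group $W(0)$ is the Witt group of even forms, which [QSS] expresses through quadratic forms over division algebras.

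If $k$ is algebraically closed, then $W(0)=0$. The isometry classes are then enumerated by a pair $(X,\theta)$, a coset in $\Psi/R$ and a hyperbolic module, and we write down a representative of each class (Theorem 3.8). As in [QSS], the answer is given in terms of the module category, whose objects cannot be listed for most groups. The proofs also cover algebras with involution, $2$-adic lattices and vector bundles.

Finally let $G$ be finite, let $*$ be the involution of $kG$ with $g^*=g^{-1}$, and let $U_G=\{u\in kG:\ u^*u=1\}$. Set $\Omega=\{t\in G:\ t^2=1\}$ and let $G_0$ be the subgroup generated by $\Omega$ and all squares. Let $\mu(G)$ be the number of conjugacy classes of elements of odd order which are real but not strongly real. For $k$ algebraically closed we prove (Theorem 4.4)
$$U_G/U_G^0\cong G/G_0\times(\mathbb Z/2)^{\mu(G)}.$$
For a $2$-group $G$ and a finite field $k$ we prove
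$$|U_G|=|G:G_0|\cdot|k|^{(|G|+|\Omega|)/2-1}.$$
Serre studied the algebraic group $U_G$ in his work on self-dual normal bases [Se], and the subgroup $G_0$ and its role in the component group are due to him. The problem of describing $U_G$ goes back to Novikov. For $2$-groups its order has been computed for abelian groups and for various special families in [BR], [Ba], [WL], where the general case is left open.

The norm and the cancellation argument are modelled on O'Meara's theory of dyadic lattices [OM, §93] and on Milnor's treatment of inner products in characteristic two [Mi]. The exact sequence is modelled on those of Weiss [We] and of Banagl and Ranicki [BaR], which concern $L$-groups rather than isometry classes. We do not use results from these four sources.

## 2 Remarks on forms, norms and notation

**Remarks on forms:** Let $k$ have characteristic two. Modules are finite-dimensional and we identify $M^{**}$ with $M$. An invariant bilinear form on $M$ is a homomorphism $c:M\to M^*$, and its transpose is $c^*$. Let $Q(M)$ be the group of all invariant forms of the chosen kind, degenerate ones included. For $f:Z\to M$ we write $q[f]\in Q(Z)$ for the pull-back of $q\in Q(M)$. There are additive maps
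$$\operatorname{Hom}(M,M^*)\xrightarrow{\ \tau\ }Q(M)\xrightarrow{\ \rho\ }\operatorname{Hom}(M,M^*).$$
For symmetric and alternating forms, $\tau(c)=c+c^*$ and $\rho$ is the inclusion. For quadratic forms, $\tau(c)(x)=c(x,x)$ and $\rho(q)$ is the associated bilinear form. In each case
$$\rho(q)^*=\rho(q),\quad \tau(c^*)=\tau(c),\quad \rho\tau(c)=c+c^*,\quad \tau\rho(q)=2q,\tag{1}$$
$$\rho(q[f])=f^*\rho(q)f,\qquad \tau(c)[f]=\tau(f^*cf),\tag{2}$$
$$q[f+g]=q[f]+q[g]+\tau(f^*\rho(q)g).\tag{3}$$
These identities imply $q[0]=0$ and $q[-f]=q[f]$.

The classification uses nothing else about forms. So let $\mathcal C$ be any additive category with a duality in which idempotents split. Assume that $\mathcal C$ is linear over a complete noetherian local ring, with finitely generated Hom-modules. Let $Q$ be a contravariant functor from $\mathcal C$ to abelian groups, with additive maps $\tau,\rho$ satisfying (1)–(3). This is a form category in the sense of [Sch]. We call the objects of $\mathcal C$ modules, and we keep track of signs so that $\mathbb Z_2G$-lattices are included. The main examples are the category of $kG$-modules and its full subcategories that are closed under sums, summands and duals.

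The Krull–Schmidt theorem holds in $\mathcal C$. A morphism is *radical* if none of its components between indecomposable summands is invertible. The radical morphisms form an ideal that is closed under duality, and an isomorphism plus a radical morphism is an isomorphism. Each ring $\operatorname{End}(M)$ is complete with respect to the powers of its radical.

A form $q$ is *non-degenerate* if $\rho(q)$ is invertible. We then call $(M,q)$, or just $M$, a *space*, and we write $b=\rho(q)$. We denote isometry of spaces by $\cong$, orthogonal sum by $\perp$, and $(M,-q)$ by $-M$. For any form $q$ on $M$, if $q[f]$ is non-degenerate, then $f$ embeds its source as an orthogonal summand of $M$, with complement $\ker(f^*\rho(q))$.

**Remarks on norms:** A form is *even* if it lies in the image of $\tau$. Let $L(M)$ be the cokernel of $\tau$ and let $\bar q\in L(M)$ be the class of $q$. By (1) we have $2L(M)=0$, and by (3) the class $\bar q[f]$ is additive in $f$.

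An element $\theta\in L(X)$ generates the subfunctor $N$ of $L$ given by $N(Y)=\{\theta[f]:\ f\in\operatorname{Hom}(Y,X)\}$. We call any such subfunctor a *norm*. The norm $\nu(M)$ of a space $(M,q)$ is the one generated by $\bar q$. Clearly $\nu(M\perp M')=\nu(M)+\nu(M')$, and $\nu(M)=0$ precisely if $q$ is even.

The pair $(X,\theta)$ is *minimal* if $\theta$ vanishes on no non-zero summand of $X$. Equivalently, every $j$ with $\theta[j]=0$ is radical. Discarding summands shows that every norm has a minimal generator. It is unique up to isomorphism: if $\theta=\theta'[f]$ and $\theta'=\theta[g]$ for minimal pairs, then $1-gf$ and $1-fg$ are radical, so $f$ is invertible.

**Remarks on metabolic spaces:** For $p\in Q(Y)$, the *metabolic space* $H(Y,p)$ is $Y\oplus Y^*$ with the form whose pull-back along $(f,g):Z\to Y\oplus Y^*$ is
$$p[f]+\tau(f^*g).$$
Its norm is generated by $\bar p$. The substitution $g\mapsto g+cf$ shows that its isometry class depends only on $\bar p$. Sums and negatives of metabolic spaces are metabolic.

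We call $H(Y):=H(Y,0)$ *hyperbolic*; this is the paired module of [PM]. Since $H(Y)\cong H(Y^*)$, the Krull–Schmidt theorem shows that a hyperbolic space is determined by its underlying module. A space is *reduced* if it has no non-zero hyperbolic orthogonal summand.

A morphism $e:Z\to M$ into a space is *isotropic* if it is split injective and $q[e]=0$. In this case we set $e^\perp=\ker(e^*b)$.

**Lemma 2.1.** *Let $(M,q)$ be a space.*

*(a) Let $e:Z\to M$ be isotropic. All complements of $e(Z)$ in $e^\perp$ are isometric spaces, which we denote by $M/\!/e$. There is $f:Z^*\to M$ with $e^*bf=1$, and for every such $f$ we have $M\cong H(Z^*,q[f])\perp M/\!/e$.*

*(b) $M\perp -M\cong H(M,q)$.*

*(c) If $\bar p\in\nu(M)(Y)$, then $H(Y,p)\perp M\cong H(Y)\perp M$.*

Proof: (a) The map $f$ exists as $e^*b$ is split surjective. By (3) we have $q[fx+ey]=q[f][x]+\tau(x^*y)$. So $(f,e)$ embeds $H(Z^*,q[f])$, and the orthogonal complement is a complement of $e(Z)$ in $e^\perp$. If $e^*bg=0$, then $q[ey+g]=q[g]$. Hence projection along $e(Z)$ is an isometry between any two such complements.

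(b) We have $q[x+b^{-1}y]-q[b^{-1}y]=q[x]+\tau(x^*y)$.

(c) Let $\bar p=\bar q[h]$. Apply (a) to $H(Y)\perp M$ with $e=(0,1,0)$ and $f=(1,0,h)$. ∎

## 3 Symplectic and quadratic modules

### 3.1 Cancellation and reduced spaces

For even spaces the following lemma is part of Witt cancellation [QSS]. Here $M$ and $M'$ are arbitrary.

**Lemma 3.1.** *If $H(Y)\perp M\cong H(Y)\perp M'$, then $M\cong M'$.*

Proof: We may assume that $Y$ is indecomposable. Write $V=H(Y)\perp M$, with bilinear form $b_V$. Call two isotropic maps $e,g$ into $V$ *linked* if $g^*b_Ve$ is invertible. Their images then span a non-degenerate subspace, whose orthogonal complement is both $V/\!/e$ and $V/\!/g$.

Let $e,f$ be the inclusions of $Y,Y^*$ in $V$, and let $e',f'$ be the inclusions coming from the second decomposition. Then $M\cong V/\!/e$ and $M'\cong V/\!/e'$. Write $e'=(\alpha,\beta,m)$ and $f'=(\alpha',\beta',m')$ with respect to $V=Y\oplus Y^*\oplus M$. If $\alpha$ is invertible, then $e$ and $e'$ are both linked to $f$. If $\beta$ is invertible, then $e$ is linked to $e'$.

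So assume that $\alpha$ and $\beta$ are radical. From
$$1=f'^*b_Ve'=\alpha'^*\beta+\beta'^*\alpha+m'^*bm$$
we see that $m'^*bm$ is invertible. As $f'$ is isotropic, $q[m']=\tau(c)$ for $c=-\alpha'^*\beta'$. Hence $g=(-c,1,m'):Y^*\to V$ is isotropic. Now $g^*b_Ve=1$, and $g^*b_Ve'=-c^*\beta+\alpha+m'^*bm$ is invertible. So $e$ and $e'$ are both linked to $g$. ∎

Let $N$ be a norm and consider the spaces whose norm is contained in $N$. Call $M$ and $M'$ equivalent if $M\perp H_1\cong M'\perp H_2$ for metabolic spaces $H_1,H_2$ whose norms are contained in $N$. By Lemma 2.1(b) the equivalence classes $[M]$ form an abelian group $W(N)$ under $\perp$.

**Theorem 3.2.** *(a) **decomposition:** Every space is isometric to $M_0\perp H(Y)$ with $M_0$ reduced, and both summands are unique up to isometry.*

*(b) **reduced spaces:** For every norm $N$, the map $M\mapsto[M]$ is a bijection from the isometry classes of reduced spaces of norm $N$ onto $W(N)$.*

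*(c) **isometry:** Two spaces are isometric if and only if they have isomorphic underlying modules, the same norm $N$ and the same class in $W(N)$.*

Proof: (a) Existence is clear. Suppose that $M_0\perp H(Y)\cong M_0'\perp H(Y')$ with $M_0$ and $M_0'$ reduced. By Lemma 3.1 we may cancel until $Y\oplus Y^*$ and $Y'\oplus Y'^*$ have no common indecomposable summand. It remains to show that $Y=Y'=0$.

Let $\tau(c)$, $\tau(c')$ and $q'$ be the forms of $H(Y)$, $H(Y')$ and $M_0'$. Let $(f,g)$ be the embedding of $H(Y)$ in $M_0'\perp H(Y')$. Then $g$ is radical and $q'[f]=\tau(c-g^*c'g)$. By Lemma 5.1 this form is isometric to $\tau(c)$. So $H(Y)$ is an orthogonal summand of $M_0'$, and $Y=0$. Likewise $Y'=0$.

(b) Let $N$ be generated by the class of $q_0\in Q(X)$. Each element of $W(N)$ is represented by some $M\perp H(X,q_0)$, and this space has norm exactly $N$. Removing hyperbolic summands changes neither the norm nor the class. So the map is onto.

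Now let $M,M'$ be reduced of norm $N$, with $M\perp H(Y,p)\cong M'\perp H(Y',p')$ and $\bar p,\bar p'$ in $N$. By Lemma 2.1(c) we get $M\perp H(Y)\cong M'\perp H(Y')$. Hence $M\cong M'$ by (a).

(c) The conditions are clearly necessary. If they hold, then the reduced parts are isometric by (b). So the hyperbolic parts have isomorphic underlying modules, and thus are isometric. ∎

We note the analogue in characteristic two of the odd degree theorem of [BL].

**Corollary 3.3.** *Let $K/k$ be an extension of odd degree $2s+1$ of fields of characteristic two. Symmetric, symplectic or quadratic $kG$-modules which become isometric over $K$ are isometric.*

Proof: The extension is separable, $\operatorname{Tr}(1)=1$ and $\operatorname{Tr}(x^2)=\operatorname{Tr}(x)^2$. So the trace form of $K/k$ is the orthogonal sum of $\langle1\rangle$ and a symplectic form. Composing the form of $M\otimes K$ with the trace therefore gives the space $M\perp H(M^s)$. If $M\otimes K\cong M'\otimes K$, then $M\perp H(M^s)\cong M'\perp H(M'^s)$. By the Krull–Schmidt theorem $M$ and $M'$ are isomorphic modules, and Lemma 3.1 applies. ∎

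### 3.2 The group $W(N)$

Fix a norm $N$, a generator $\theta\in L(X)$ of $N$, not necessarily minimal, and a form $q_0\in Q(X)$ in the class $\theta$. For $\psi\in Q(X^*)$ the map $\rho(\psi)$ goes from $X^*$ to $X$. So we can define the group
$$\Psi=\{\psi\in Q(X^*):\ \bar\psi=\theta[\rho(\psi)]\}.$$

A *relation* is a quadruple $r=(Y,p,v,j)$, where $p\in Q(Y)$, $v:Y\to X$ and $j:Y^*\to X$ satisfy $\bar p=\theta[v]$ and $\theta[j]=0$. We set
$$\partial r=\tau(jv^*)-p[j^*]\in Q(X^*),$$
and we let $R$ be the set of all $\partial r$. By Lemma 3.4(b) below, $R$ is a subgroup of $\Psi$. It is generated by the elements
$$\tau(i)-q_0[i^*]\qquad\text{and}\qquad\tau(jcj^*),\tag{4}$$
where $i:X^*\to X$ and $j:Y^*\to X$ satisfy $\theta[i]=0$ and $\theta[j]=0$, and $c:Y\to Y^*$ is arbitrary. Indeed these come from the relations $(X,q_0,1,i)$ and $(Y,-\tau(c),0,j)$. Conversely, if $p=q_0[v]+\tau(c)$ and $i=jv^*$, then $\partial r=\tau(i)-q_0[i^*]-\tau(jcj^*)$.

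A *marking* of a space $(M,q)$ is a map $w:M\to X$ with $\bar q=\theta[w]$. It exists precisely if $\nu(M)\subseteq N$. We define
$$\psi(M,w)=q[b^{-1}w^*]\in Q(X^*).$$
For $M=X$ and $w=1$ this is the inverse form of $q$.

**Lemma 3.4.** *(a) We have $\psi(M,w)\in\Psi$. It is additive on orthogonal sums of marked spaces, and $\psi(-M,w)=-\psi(M,w)$.*

*(b) The markings of $H(Y,p)$ are the maps $w=(v,j)$ for which $r=(Y,p,v,j)$ is a relation, and $\psi(H(Y,p),w)=\partial r$. In particular $R$ is a subgroup of $\Psi$.*

*(c) If $\psi(M,w)=0$, then $(M,q+q_0[w])$ is an even space, and it has the same class in $W(N)$ as $(M,q)$.*

Proof: Set $u=b^{-1}w^*$ and $\psi=q[u]$. Note that $u^*b=w$.

(a) We have $\rho(\psi)=u^*bu=wu$ and $\bar\psi=\theta[wu]$. The other statements are clear.

(b) The description of the markings follows from the additivity of $L$. Here $b=\begin{pmatrix}\rho(p)&1\\1&0\end{pmatrix}$, and so $u=(j^*,\,v^*-\rho(p)j^*)$. By (1) and (2),
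$$\psi=p[j^*]+\tau(jv^*)-\tau\rho(p[j^*])=\tau(jv^*)-p[j^*].$$
Now (a) shows that $R$ lies in $\Psi$ and is closed under sums and negatives.

(c) Let $V=M\perp H(X,q_0)$. As $q[u]=0$, the map $e=(u,0,1):X^*\to M\oplus X\oplus X^*$ is isotropic. We have $e^*b_V=(w,1,0)$. So the image of $(1,-w,0):M\to V$ is a complement of $e(X^*)$ in $e^\perp$, and $V/\!/e\cong(M,q+q_0[w])$. This space is even, as $\bar q+\theta[w]=2\bar q=0$. By Lemma 2.1(a) it differs from $V$ by a metabolic summand, whose norm lies in $\nu(V)=N$. ∎

Next we construct a space $M_\psi$ for each $\psi\in\Psi$. Set $\varphi=\rho(\psi)$. If $\varphi$ is not radical, then it restricts to a non-degenerate form on an indecomposable summand of $X^*$ or on a sum of two such. Splitting these off repeatedly, we obtain $X^*=X_1\oplus X_2$ and $\varphi=\operatorname{diag}(\varphi_1,\varphi_2)$, with $\varphi_1$ invertible and $\varphi_2$ radical. Let $\iota:X_2^*\to X$ be the inclusion. We define $M_\psi$ as the module $X^*\oplus X_2^*$ with the form whose pull-back along $(f,g)$ is
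$$\psi[f]+q_0[\iota g]+\tau(f^*\iota g).\tag{5}$$

**Lemma 3.5.** *The module $M_\psi$ is a space of norm $N$, it has the marking $w=(\varphi,\iota)$, and $\psi(M_\psi,w)=\psi$. If $(X,\theta)$ is minimal, then $M_\psi$ is reduced.*

Proof: With respect to $X^*\oplus X_2^*$ and to $X_1\oplus X_2\oplus X_2^*$ respectively, the bilinear form is
$$b=\begin{pmatrix}\varphi&\iota\\ \iota^*&\iota^*\rho(q_0)\iota\end{pmatrix}=\begin{pmatrix}\varphi_1&0&0\\0&\varphi_2&1\\0&1&\star\end{pmatrix}.$$
It is invertible because $\varphi_2$ is radical. The class of (5) is $\theta[\varphi f+\iota g]$, so $w$ is a marking. As $w$ is split surjective, the norm is exactly $N$. The first column of $b$ is $w^*$. Hence $b^{-1}w^*$ is the inclusion of $X^*$, and $\psi(M_\psi,w)=\psi$.

Let $(X,\theta)$ be minimal, and let $h=(h_1,h_2,h_3)$ be a map into $M_\psi$ along which the form pulls back to zero. Then $\theta[wh]=0$, so $wh=(\varphi_1h_1,\ \varphi_2h_2+h_3)$ is radical. Thus $h_1$ and $h_3$ are radical. It follows that $h'^*bh$ is radical for any two such maps $h,h'$. So $M_\psi$ contains no $H(Y)$ with $Y\ne0$. ∎

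For a relation $r=(Y,p,v,j)$ with $\partial r=0$, let $\kappa(r)$ be the even space obtained from $H(Y,p)$ by adding $q_0[(v,j)]$ to its form, as in Lemma 3.4(c).

**Theorem 3.6.** *(a) **the inverse form:** Setting $\delta[M]=\psi(M,w)+R$, for any marking $w$, gives a well-defined homomorphism, and the sequence*
$$W(0)\longrightarrow W(N)\xrightarrow{\ \delta\ }\Psi/R\longrightarrow0$$
*is exact.*

*(b) **even forms:** The kernel of $W(0)\to W(N)$ consists of the classes $[\kappa(r)]$, where $r$ runs over the relations with $\partial r=0$.*

Proof: (a) **1. $\delta$ is well defined and onto:** Let $w$ and $w'$ be markings of $M$. Then $(w,w')$ is a marking of $M\perp-M$, which is metabolic by Lemma 2.1(b). So $\psi(M,w)-\psi(M,w')\in R$, by Lemma 3.4. The same lemma shows that $\delta$ is additive and vanishes on metabolic spaces. It is onto by Lemma 3.5.

**2. The kernel of $\delta$:** An even space has the marking $0$, so it lies in the kernel. Conversely let $\psi(M,w)\in R$. After adding a marked metabolic space we may assume that $\psi(M,w)=0$. Then $[M]$ is the class of an even space, by Lemma 3.4(c).

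(b) By Lemma 3.4(c), each $\kappa(r)$ has the same class in $W(N)$ as a metabolic space, namely zero.

Conversely let $E$ be even and suppose that $E\perp H(Y,p)\cong H(Y',p')$, with $\bar p=\theta[v]$ and $\bar p'$ in $N$. Mark the left-hand side by $0$ on $E$ and by $(v,0)$ on $H(Y,p)$. This marking has $\psi=0$. Transported to the right-hand side, it gives a relation $r$ with $\partial r=0$, and
$$\kappa(r)\cong E\perp H(Y,p+q_0[v])\cong E\perp H(Y).$$
So $[E]=[\kappa(r)]$ in $W(0)$. ∎

**Remark 3.7.** To compare forms on one module $M$, we may take for $\mathcal C$ the summands of the modules $M^n$. The maps $M\to X$ that kill $\theta$ form a finitely generated $\operatorname{End}(M)$-module. So all maps that kill $\theta$ factor through a single such map $j_0:Z^*\to X$. Then only the relations $(Z,p,v,j_0)$ are needed in Theorem 3.6.

To see this, let $r=(Y,p,v,j_0g)$ and set $r'=(Z,p[g^*],vg^*,j_0)$. Then $\partial r'=\partial r$. If this is zero, then $(z,y)\mapsto((g^*z,y),(z,gy))$ is an isotropic map from $Z\oplus Y^*$ to $\kappa(r)\perp-\kappa(r')$. By Lemma 2.1(a) and the Krull–Schmidt theorem this even space is hyperbolic, so $[\kappa(r)]=[\kappa(r')]$.

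In particular $\Psi/R$ is the cokernel of the additive map $(p,v)\mapsto\tau(j_0v^*)-p[j_0^*]$, defined on the group of pairs with $\bar p=\theta[v]$.

### 3.3 Normal forms

By Lemma 5.2 the hypothesis of the next theorem holds for symmetric, symplectic and quadratic $kG$-modules whenever $k$ is algebraically closed of characteristic two.

**Theorem 3.8.** *Assume that $W(0)=0$. A full set of representatives for the isometry classes of spaces is given by*
$$M_\psi\perp H(Y).$$
*Here $(X,\theta)$ runs over the minimal pairs up to isomorphism, $\psi$ runs over representatives of the corresponding group $\Psi/R$, and $Y$ runs over the modules, up to isomorphism and up to replacing indecomposable summands by their duals.*

Proof: By Theorem 3.6 the map $\delta$ is an isomorphism for every norm. By Lemma 3.5 and Theorem 3.2(b), the spaces $M_\psi$ represent each isometry class of reduced spaces exactly once. Now apply Theorem 3.2(a). ∎

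For a single module the result takes the following concrete shape.

**Corollary 3.9.** *Let $E$ be a finite-dimensional algebra with a $k$-linear involution $*$, over an algebraically closed field $k$ of characteristic two. Set $T=\{c+c^*:\ c\in E\}$ and $I=\{i\in E:\ i^*i\in T\}$. A unit $b\in1+T$ has the form $a^*a$ if and only if $b^{-1}-1$ lies in the additive group generated by*
$$i+i^*+ii^*\quad\text{and}\quad ij^*+ji^*,\qquad i,j\in I.$$

Proof: Take hermitian forms on projective $E$-modules, with $X=E$ and $q_0=1$. The forms $b$ and $1$ both have the marking $1$, and their inverse forms are $b^{-1}$ and $1$. The set $I$ is a right ideal, and (4) shows that the group in the statement is $R$. Now apply Theorems 3.2(c) and 3.6 and Lemma 5.2. ∎

## 4 Projective modules

In this chapter $G$ is finite and $k$ is perfect of characteristic two. We take for $\mathcal C$ the projective $kG$-modules, with symmetric forms. Let $\varepsilon:kG\to k$ be the augmentation and let $I$ be its kernel.

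We identify the regular module with its dual through the form for which $G$ is an orthonormal basis. We identify $a\in kG$ with the endomorphism $x\mapsto xa^*$. The symmetric forms on $kG$ are then the elements $b=b^*$, and $b[a]=a^*ba$. The even forms are those whose coefficients on $\Omega$ vanish. The isometry group of the form $1$ is $U_G$.

### 4.1 The involution module

Let $k\Omega$ be the permutation module for the conjugation action of $G$ on $\Omega$.

**Lemma 4.1.** *For projective modules $P$ there is a natural isomorphism $L(P)\cong\operatorname{Hom}(P,k\Omega)$. It sends a form $B$ to the map $x\mapsto\sum_{t\in\Omega}\sqrt{B(x,tx)}\,t$. Hence the norms correspond to the submodules of $k\Omega$, and their minimal generators are the projective covers.*

Proof: Each form $B(x,ty)$ is symmetric, so the displayed map is linear. It is clearly $G$-equivariant, and it vanishes if $B$ is even. This gives a natural transformation of additive functors. It is bijective for $P=kG$, and hence for all $P$. Finally, a map from a projective module to $k\Omega$ factors through $\theta$ precisely if its image lies in the image of $\theta$. ∎

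**Example 4.2.** Let $G$ be an elementary abelian $2$-group. Then $*$ is trivial and $a^2=\varepsilon(a)^2$ for $a\in kG$. Also $W(0)=0$, by Lemma 5.2. A norm is given by a subspace of $L(kG)=kG$, say with basis $\theta_1,\dots,\theta_d$. We take $X=(kG)^d$ and $q_0=\operatorname{diag}(\theta_1,\dots,\theta_d)$.

The group $\Psi$ consists of the symmetric matrices over $kG$ with $\psi_{aa}=\sum_c\varepsilon(\psi_{ac})^2\theta_c$. The maps that kill $\theta$ are the matrices over $I$. Taking for $i$ in (4) a matrix with a single entry, we see that $R=\{\psi\in\Psi:\ \varepsilon(\psi)=0\}$. So the reduced spaces of this norm are enumerated by the symmetric $d\times d$ matrices $F=\varepsilon(\psi)$ over $k$ with
$$F_{aa}=\sum_c\varepsilon(\theta_c)F_{ac}^2\qquad(1\le a\le d).$$
The space $M_\psi$ is free of rank $2d-\operatorname{rank}F$.

Now let $|G|=4$ and let $k$ be finite. For symplectic forms the $\theta_c$ lie in the span of the three involutions. The spaces of rank one correspond to the $|k|^2$ lines on which $\varepsilon\neq0$. The indecomposable spaces of rank two are those with all $\varepsilon(\theta_c)=0$. There are $1$, $|k|+1$ and $|k|-1$ of them for $d=0,1,2$, so $2|k|+1$ in all. Both numbers agree with [PM].

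### 4.2 The unitary group of $kG$

Let $X=kG$, $q_0=1$ and $\theta=\bar1$, and let $N$ be the norm generated by $\theta$. Set $T=\tau(kG)$ and $\wp(k)=\{\lambda+\lambda^2:\ \lambda\in k\}$.

**Lemma 4.3.** *We have $R\subseteq T$ and $T/R\cong(G/G_0)\otimes_{\mathbb F_2}k/\wp(k)$. In particular $|T:R|=|G:G_0|$ if $k$ is finite.*

Proof: The coefficient of $a^*a$ at $1$ is $\varepsilon(a)^2$. Its coefficient at an involution $t$ is $\sum_ga_ga_{gt}=0$. So $\theta[a]=\varepsilon(a)^2\theta$, and a map into $kG$ kills $\theta$ precisely if its image lies in $I$. By (4), $R$ is generated by $\tau(I^2)$ and the elements $\tau(i)+ii^*$ with $i\in I$. All of these lie in $T$.

The map $\tau:I\to T$ is onto. Its kernel is spanned by the elements $t+1$ with $t\in\Omega$ and the elements $g+g^{-1}\in I^2$. Since $I/I^2\cong G^{\rm ab}\otimes k$, we get
$$T/\tau(I^2)\cong(G/G_0)\otimes k,\qquad \lambda(g+g^{-1})\mapsto gG_0\otimes\lambda.$$
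The map $i\mapsto\tau(i)+ii^*$ is additive modulo $\tau(I^2)$. It sends $\lambda(g+1)$ to $(\lambda+\lambda^2)(g+g^{-1})$. The statement follows. ∎

Suppose that $k$ is algebraically closed. Let $\mathcal W$ be the set of non-trivial self-dual simple $kG$-modules $S$ whose projective cover $P(S)$ has no non-degenerate invariant symmetric form. We use the following known facts.

- Every invariant symmetric form on $P(S)$, for $S$ non-trivial, is associated to an invariant quadratic form [GW, Proposition 2.2].
- The number of self-dual principal indecomposable modules which are not of quadratic type equals $\mu(G)$ [GM, Corollary 2]. Thus $|\mathcal W|=\mu(G)$.
- Each $S\in\mathcal W$ has an invariant symplectic form $B$, by Fong's lemma, and $B(x,tx)=0$ for all $x\in S$ and $t\in\Omega$ [GM, Lemma 5].

**Theorem 4.4.** *(a) **components:** Let $k$ be algebraically closed and let $G$ be any finite group. The component group of the linear algebraic group $U_G$ is*
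$$U_G/U_G^0\cong G/G_0\times(\mathbb Z/2)^{\mu(G)}.$$

*(b) **order:** Let $k$ be finite and let $G$ be a $2$-group. Then*
$$|U_G|=|G:G_0|\cdot|k|^{(|G|+|\Omega|)/2-1}.$$

Proof: (a) As $U_G$ is defined over $\mathbb F_2$, we may take $k=\overline{\mathbb F}_2$. Set $\pi=U_G/U_G^0$.

**1. $\pi$ has at most $|G:G_0|\,2^{\mu(G)}$ conjugacy classes:** Choose a finite splitting field $k_0$ for $G$ whose Frobenius map acts trivially on $\pi$. The connected group $(kG)^\times$ acts transitively on the set $O$ of forms isometric to $1$, with stabilizer $U_G$. By the Lang–Steinberg theorem [MT, Theorem 21.11], the conjugacy classes of $\pi$ correspond to the isometry classes over $k_0$ in $O\cap k_0G$.

Now work over $k_0$. The coefficients of $b\in O\cap k_0G$ at involutions vanish. So after multiplying by a square in $k_0$ we have $b\in1+T$. Then $b$ has norm $N$ and the marking $1$. Its inverse form $b^{-1}=b[b^{-1}]$ again lies in $1+T$. By Theorems 3.2(c) and 3.6 and Lemma 4.3, there are at most $|G:G_0|\cdot|W(0)|$ isometry classes of such $b$.

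The projective cover of the trivial module has a non-degenerate symmetric form, namely $f^*f$ for a primitive idempotent $f$ with $\varepsilon(f)=1$. For any principal indecomposable module, having such a form means that not all symmetric forms are radical, and this does not depend on the splitting field. So Lemma 5.2 gives $|W(0)|\le2^{|\mathcal W|}=2^{\mu(G)}$.

**2. Dickson invariants:** We return to $k$. Call a non-degenerate quadratic $kG$-module $(V,q)$ *admissible* if its bilinear form satisfies $B(x,tx)=0$ for all $x\in V$ and $t\in\Omega$. For $u=\sum u_gg\in kG$ we then have
$$q(ux)=\varepsilon(u)^2q(x)+\sum_{\{g,g^{-1}\},\ g\notin\Omega}(u^*u)_g\,B(x,gx).$$
So $U_G$ acts on $V$ by isometries. The Dickson invariant, which is $\operatorname{rank}(u+1)$ modulo $2$, therefore gives a homomorphism $D_V:\pi\to\mathbb Z/2$.

Let $H\supseteq G_0$ be a subgroup of index two. The permutation module $k[G/H]$ is admissible, with $q$ the product of the two coordinates. Its Dickson invariant restricts on $G$ to the character with kernel $H$. Taking a basis of these characters, we obtain $D_0:\pi\to G/G_0$ which induces the natural projection on $G$.

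**3. An admissible module for $S\in\mathcal W$:** Choose a quadratic form $q$ on $S$, not necessarily invariant, with associated bilinear form $B$. Let $V_S=S\oplus ke\oplus kf$, with the form $q(x)+\alpha^2+\alpha\beta$ on $x+\alpha e+\beta f$.

For $g\in\operatorname{Sp}(S)$ write $q(x)+q(gx)=\ell_g(x)^2$ with $\ell_g$ linear. Then $x+\alpha e\mapsto gx+(\alpha+\ell_g(x))e$ is the unique isometry of $e^\perp=S\oplus ke$ that lifts $g$. By Witt's theorem it extends to $V_S$. There are two extensions, which differ by the reflection in $e$, and we take the one with Dickson invariant zero. This makes $V_S$ a quadratic $kG$-module with composition factors $k,S,k$.

Let $t\in\Omega$. Since $B(x,tx)=0$ on $S$, we have $\ell_t(x)^2=q((t+1)x)$. So $\ell_t=m\circ(t+1)$ for some linear form $m$ on $S$. Hence $S'=\{x+m(x)e:\ x\in S\}$ is a non-degenerate subspace which is isomorphic to $S$ as a symplectic $k\langle t\rangle$-module.

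The form $B(x,(t+1)y)$ is alternating on $S$, so $t+1$ has even rank on $S'$. Thus $t$ has Dickson invariant zero on the plane $S'^\perp$. As $t$ fixes $e$, it acts trivially on this plane. So $V_S$ is admissible.

**4. The invariants are independent:** By Lemma 4.1 the minimal generator of $N$ is the projective cover of the trivial module. So Theorem 3.8 shows that for each $S\in\mathcal W$ the space $(kG,1)$ has an orthogonal summand $H(P)$, where $P=P(S)$.

Choose an isomorphism $c:P\to P^*$. Let $\sigma_S\in U_G$ act by $(x,y)\mapsto((c^*)^{-1}y,\,cx)$ on $H(P)$ and trivially on the orthogonal complement. Let $f_1,f_2\in kG$ be the projections onto $P$ and $P^*$. Then
$$\sigma_S=1+f_1+f_2+\alpha+\beta,\qquad\alpha\in f_2kGf_1,\quad\beta\in f_1kGf_2.$$
Here $\beta\alpha\equiv f_1$ modulo the radical, because $c^*\equiv c$ modulo the radical (see the proof of Lemma 5.2).

For any module $V$, the dimension of $f_iV$ is the multiplicity of $S$ as a composition factor of $V$. If this is zero, then $\sigma_S$ acts trivially on $V$. If it is one, then $\sigma_S$ is an involution which swaps the lines $f_1V$ and $f_2V$ and fixes a complement, so $\sigma_S+1$ has rank one. Hence $D_0(\sigma_S)$ is trivial, and $D_{V_{S'}}(\sigma_S)=1$ precisely if $S'=S$.

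It follows that
$$D=\bigl(D_0,(D_{V_S})_{S\in\mathcal W}\bigr):\ \pi\longrightarrow G/G_0\times(\mathbb Z/2)^{\mathcal W}$$
is onto. Each fibre of $D$ is a union of conjugacy classes, and a non-trivial kernel would contain at least two. By step 1, $D$ is an isomorphism.

(b) The ring $kG$ is local, and $W(0)=0$ by Lemma 5.2. The group $1+I$ acts on the set of forms $1+T$, and the stabilizer of $1$ is $U_G$. Any isometry between two of these forms has augmentation $1$. So by Theorems 3.2(c) and 3.6, the orbit of $1$ consists of those $b\in1+T$ with $b^{-1}\in1+R$. Inversion permutes $1+T$, so this orbit has exactly $|R|$ elements. Now $\dim T=(|G|-|\Omega|)/2$, and Lemma 4.3 gives
$$|U_G|=\frac{|k|^{|G|-1}}{|R|}=|G:G_0|\cdot|k|^{(|G|+|\Omega|)/2-1}.\qquad∎$$

For example, the factor $|G:G_0|$ is $1$ for dihedral $2$-groups and $4$ for generalized quaternion groups, in agreement with [BR]. The group $\operatorname{SL}_2(5)$ is perfect and has $\mu(G)=3$, so its unitary group has eight components.

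## 5 Appendix

The following two facts on even forms are special cases of the reduction theory of [QSS]. We include the proofs.

**Lemma 5.1.** *Let $(M,\tau(c))$ be a space and let $d:M\to M^*$ be radical. Then $\tau(c+d)$ is isometric to $\tau(c)$.*

Proof: Set $b=c+c^*$ and let $J$ be the radical of $\operatorname{End}(M)$. The anti-automorphism $a\mapsto b^{-1}a^*b$ preserves the powers of $J$. So $a\mapsto b^{-1}(d-a^*ca)$ is a contraction of $J$ in the $J$-adic metric, and it has a fixed point $a\in J$. By (2) and (3),
$$\tau(c)[1+a]=\tau(c+ba+a^*ca)=\tau(c+d).\qquad∎$$

**Lemma 5.2.** *Let $\mathcal C$ and its duality be linear over a perfect field $k$ of characteristic two. Assume that $\operatorname{End}(Y)$ has residue field $k$ for every indecomposable $Y$. Then $W(0)$ is a quotient of $\bigoplus_Yk/\wp(k)$, where $Y$ runs over the self-dual indecomposables for which no isomorphism $Y\to Y^*$ lies in $\ker\tau$. In particular $W(0)=0$ if $k$ is algebraically closed.*

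Proof: Let $(M,\tau(c))$ be an even space. By Lemma 5.1 we may change $c$ by radical maps. So we may assume that all indecomposable summands of $M$ are isomorphic to $Y$ or $Y^*$, for a single $Y$. If $Y$ is not self-dual, we may also assume that $c$ vanishes on both isotypic parts, and then $M$ is hyperbolic.

Let $c_Y:Y\to Y^*$ be an isomorphism. Modulo radical maps, $\operatorname{Hom}(Y,Y^*)$ is one-dimensional, and $*$ is a linear involution on it. So $c_Y^*\equiv c_Y$. We may assume that $M=Y^n$ and $c=F\otimes c_Y$, where $F$ is a matrix over $k$ and $F+F^T$ is invertible.

Adding $A+A^T$ to $F$ changes $c$ by a radical map and a map $d+d^*$, and $\tau(d+d^*)=0$. So the isometry class of $M$ depends only on the isometry class of the quadratic form $x^TFx$ over $k$. Hyperbolic planes give $H(Y)$. The Witt group of quadratic forms over $k$ is $k/\wp(k)$, by the Arf invariant.

Finally suppose that we can choose $c_Y$ with $\tau(c_Y)=0$. Then $\tau(\lambda^2c_Y)=\tau(c_Y)[\lambda]=0$ for all $\lambda\in k$. So the diagonal of $F$ is irrelevant, and $M$ is hyperbolic. ∎
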